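\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\roi}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gpb}{{\overline{\mathfrak{p}}}}
\newcommand{\gf}{\mathfrak{f}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gm}{\mathfrak{m}}
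\newcommand{\ee}{\mathbf{e}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\pfin}{{p-\mathrm{fin}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[$p$-adic $L$-functions of non-cuspidal Bianchi modular forms]{A direct construction of $p$-adic $L$-functions of non-cuspidal Bianchi modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$ and an imaginary quadratic field $K$. Palacios used overconvergent partial modular symbols to attach a $p$-adic $L$-function to each $C$-cuspidal Bianchi eigenform of small slope. We give a short, self-contained proof of this theorem. It needs no spaces of symbols and no control theorem, and it treats split, inert and ramified primes together.

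As an application we recover the factorization into Katz $p$-adic $L$-functions in the base change case.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. A $p$-adic $L$-function records congruences between critical $L$-values. For $\GL_2$, these congruences hold because the periods of a modular form lie in a lattice.

There are two ways to exploit this for elliptic cusp forms. The older one, due to Amice--V\'elu \cite{AV} and Vishik \cite{Vis} and set out by Mazur--Tate--Teitelbaum \cite{MTT}, defines a distribution on locally polynomial functions and then extends it. The newer one, due to Pollack--Stevens \cite{PS}, lifts a modular symbol to an overconvergent symbol. Bella\"iche and Dasgupta \cite{BD} adapted the latter to Eisenstein series.

For cusp forms over an imaginary quadratic field $K$, the first method appears in work of Haran \cite{Har}, Loeffler \cite{Loe} and Namikawa \cite{Nam}, and the second in work of Williams \cite{Wil}. Palacios \cite{Pal} extended Williams' construction to $C$-cuspidal forms, which need not be cuspidal or of parallel weight. We know of no other proof in that generality. Here we prove Palacios' theorem by the first method.

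\subsection{\texorpdfstring{$C$}{C}-cuspidal forms and their periods}

The notation in the following statement is fixed in Section \ref{S2}, and admissibility is defined in Section \ref{S4}. The statement is \cite[Thms 1.1 and 4.12]{Pal}, and it is proved below as Theorem \ref{main}.

\begin{theorem}\label{intro}
Let $\F$ be a $C$-cuspidal Bianchi eigenform of weight $(k,\ell)$, level $K_0(\gn)$ and small slope, with $U_\gp$-eigenvalues $\lambda_\gp$. Fix $\iota:\C\xrightarrow{\sim}\overline{\Q}_p$. There is exactly one $(v_p(\lambda_\gp))_{\gp|p}$-admissible locally analytic distribution $L_p^\iota(\F,-)$ on $\Cl_K(p^\infty)$ such that
\begin{equation}\label{interp}
L_p^\iota(\F,\psi_\pfin)=\Bigg[\prod_{\gp|p,\ \gp\nmid\gf}\Big(1-\frac1{\lambda_\gp\psi(\gp)}\Big)\Bigg]\frac{D_Kw_K\tau(\psi)}{(-1)^{\ell+q+r}2\lambda_\gf}\,\Lambda(\F,\psi)
\end{equation}
whenever $\psi$ has conductor $\gf|p^\infty$ and infinity type $(q,r)$ with $0\leqslant q\leqslant k$ and $0\leqslant r\leqslant\ell$.
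\end{theorem}

One sign needs care. We form the Gauss sum $\tau(\psi)$ with the finite part of the standard additive character, as in \cite[\S5.4]{Pal}. The sum displayed in \cite[\S2.4]{Pal} uses the inverse character and equals $(-1)^{q+r}\tau(\psi)$. With that sum, the factor $(-1)^{q+r}$ has to be deleted from \eqref{interp}; Remark \ref{sign} shows that the statement is otherwise false. Remark \ref{radii} compares the growth conditions.

The proof has four steps.
\begin{enumerate}
\item[i)] Small slope kills the constant terms that $C$-cuspidality allows, at all the cusps we use (Lemma \ref{constant}).
\item[ii)] The periods of $\F$ between these cusps are therefore $p$-adically bounded, because Bianchi groups are finitely generated (Proposition \ref{bounded}).
\item[iii)] The characters in \eqref{interp} form a basis of the locally polynomial functions of bidegree at most $(k,\ell)$, so \eqref{interp} \emph{defines} a functional. One Mellin transform (Proposition \ref{unfold}) expresses it in terms of periods, and so bounds it.
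\item[iv)] Truncating Taylor series extends the functional uniquely to all locally analytic functions (Proposition \ref{extend}).
\end{enumerate}

The proof in \cite{Pal} builds classical and overconvergent partial symbols with their Hecke actions, adapts the control theorem of \cite{Wil} according to the splitting of $p$, and then proves admissibility. None of this is needed here. Step iii) also removes the check of the distribution relation that is usual in the first method. Since we use only principal moduli, we never pass between the components indexed by the class group. Apart from basic formalism, the only quoted fact is that Bianchi groups are finitely generated and have finitely many cusps.

Several ingredients are borrowed. Formula \eqref{MTT} is modelled on \cite{MTT}, and local integrals are used to produce the Euler factor as in \cite{Spi}. Step iv) is the argument of \cite{AV,Vis} applied one prime at a time; see \cite{Loe,FO} for versions in several variables. Our differential form is the Eichler--Shimura--Harder form of \cite{Hid,Gha}, and we prove that it is closed with a contour integral of the kind used by Penrose \cite{Pen}. The principle behind step i), that the $U_p$-eigenvalue decides which constant terms survive, is familiar for classical Eisenstein series (compare \cite{BD}).

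\subsection{Base change and Katz \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions}

The proof shows that $C$-cuspidality can be dropped unless every $\lambda_\gp$ is a root of unity (Remark \ref{drop}). For split $p$, it therefore applies directly to the ordinary stabilization of the base change of a theta series. In Section \ref{S5} we deduce the factorization of \cite[Thm 1.3]{Pal}, with an explicit sign. That section is not used for Theorem \ref{intro}.

\section{Bianchi modular forms of small slope}\label{S2}

We first fix conventions. We then show that a form of small slope has at most one constant term at suitable cusps.

\subsection{Notations}

Let $K\subset\C$ have discriminant $-D_K$ and class number $h$. Put $\delta=\sqrt{-D_K}$ and $w_K=|\roi_K^\times|$. Let $\gn=(p)\gm$ with $\gm$ prime to $p$. Choose integral ideals $I_1,\dots,I_h$ prime to $\gn$ that represent the class group, and finite ideles $t_j$ that generate $I_j$ and equal $1$ away from $I_j$. Write $[x]=\sm x001$ and $g_j=[t_j]$. For a prime $\gp$, let $\varpi_\gp$ be a uniformizer of $\roi_\gp$ and $e_\gp$ the ramification index.

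We view complex numbers as $p$-adic numbers through $\iota$, so they have absolute values $|\cdot|$ and $|\cdot|_p=p^{-v_p(\cdot)}$. Let $\sigma_1,\sigma_2:K\otimes\Q_p\to\overline\Q_p$ extend $a\mapsto\iota(a)$ and $a\mapsto\iota(\bar a)$. An index $\nu\in\{1,2\}$ \emph{belongs to} $\gp|p$ if $\sigma_\nu$ factors through $K_\gp$. Put $\roi_{K,p}=\roi_K\otimes\Z_p$, $(k_1,k_2)=(k,\ell)$ and $M=k+\ell+2$.

Let $\ee\cdot\prod_\gq\ee_\gq$ be the character of $K\backslash\A_K$ with infinite part $\ee(z)=e^{2\pi i(z+\bar z)}$. We call a Hecke character $\psi$ \emph{critical} if its conductor $\gf$ divides $p^\infty$ and $\psi_\infty(z)=z^q\bar z^r$ for integers $0\leqslant q\leqslant k$ and $0\leqslant r\leqslant\ell$. On ideals, $\psi(\gq)=\psi_\gq(\varpi_\gq)$ if $\gq\nmid\gf$, and $\psi(\gq)=0$ otherwise. We write $\psi_\ga=\prod_{\gq|\ga}\psi_\gq$. The \emph{avatar} of $\psi$ is the character
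\[
\psi_\pfin(y)=\psi(y)\,\sigma_1(y_p)^q\sigma_2(y_p)^r\quad\text{of}\quad\Cl_K(p^\infty)=K^\times\backslash\A_K^{f,\times}/\textstyle\prod_{\gq\nmid p}\roi_\gq^\times .
\]
Put $\tau_\gp(\psi)=1$ if $\gp\nmid\gf$. If $f=\ord_\gp\gf>0$, put
\[
\tau_\gp(\psi)=\sum_{x\in(\roi_\gp/\gp^f)^\times}\psi_\gp(x\varpi_\gp^{-f})\,\ee_\gp(x\varpi_\gp^{-f}/\delta).
\]
The Gauss sum of $\psi$ is
\begin{equation}\label{gauss}
\tau(\psi)=\psi_\infty(\delta)\prod_{\gp|\gf}\tau_\gp(\psi)=\psi_\infty(\delta)\sum_{\substack{a\in\gf^{-1}/\roi_K\\(a\gf,\gf)=1}}\psi_\gf(a)\,\ee(-a/\delta).
\end{equation}

\subsection{Bianchi modular forms}

Let $V_M$ be the space of homogeneous complex polynomials of degree $M$ in $v=\binom XY$. Let $K_0(\gn)\subset\GL_2(\widehat\roi_K)$ consist of the matrices that are upper triangular modulo $\gn$. Fix a Hecke character $\varepsilon$ of infinity type $(-k,-\ell)$ and conductor dividing $\gn$.

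\begin{definition}
A \emph{Bianchi modular form} of weight $(k,\ell)$ and level $K_0(\gn)$ is a smooth function $\F:\GL_2(K)\backslash\GL_2(\A_K)\to V_M$ of moderate growth and central character $\varepsilon$ such that:

i) $\F(gu_fu_\infty)(v)=\varepsilon_\gn(d)\F(g)(u_\infty v)$ for $u_f=\sm{*}{*}{*}{d}\in K_0(\gn)$ and $u_\infty\in\SU_2$;

ii) the Casimir operators $D_{id}$ and $D_c$ act on $\F$ by $k^2/2+k$ and $\ell^2/2+\ell$.
\end{definition}

For $\gp|p$ let $U_\gp\F(g)=\sum_{x\in\roi_\gp/\gp}\F\big(g\sm{\varpi_\gp}x01_\gp\big)$, where a subscript on a matrix gives the place at which it is embedded. We assume that $U_\gp\F=\lambda_\gp\F$ for all $\gp|p$; no other Hecke operator will be used. For an ideal or an element $\ga|p^\infty$ of $\roi_K$, put $\lambda_\ga=\prod_{\gp|p}\lambda_\gp^{\ord_\gp\ga}$.

We also assume that $\F$ has \emph{small slope}, meaning that $e_\gp v_p(\lambda_\gp)<k_\nu+1$ whenever $\nu$ belongs to $\gp$. Equivalently, if $\eta$ generates a positive power of $\gp$ and $\nu$ belongs to $\gp$, then
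\begin{equation}\label{slope}
|\sigma_\nu(\eta)|_p^{k_\nu+1}<|\lambda_\eta|_p .
\end{equation}

\subsection{Fourier expansion and constant terms}

For $y\in\C^\times$ let $R_y$ be the ray $\{u:iyu>0\}$, oriented away from $0$. Define $W(y)=\sum_{n=0}^M\binom Mn w_n(y)X^{M-n}Y^n$, where for $n\in\Z$
\begin{equation}\label{W}
w_n(y)=\frac12\int_{R_y}e^{2\pi i(\bar y/u-yu)}u^{n-\ell-1}\frac{du}u=\Big(\frac{iy}{|y|}\Big)^{\ell+1-n}K_{n-\ell-1}(4\pi|y|).
\end{equation}
The expansion below is standard \cite[\S6]{Hid}. We include the proof because signs matter.

\begin{lemma}
For $g\in\GL_2(\A_K^f)$, $y\in\C^\times$ and $z\in\C$ we have
\begin{equation}\label{fourier}
\begin{split}
|y|^{-2}\F\big(g\sm yz01_\infty\big)={}&\sum_{a_1,a_2}A_{a_1,a_2}(g)\,y^{-a_1}\bar y^{-a_2}X^{k+1-a_1+a_2}Y^{\ell+1+a_1-a_2}\\
&+\sum_{\alpha\in K^\times}c_g(\alpha)W(\alpha y)\ee(\alpha z).
\end{split}
\end{equation}
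Here $a_\nu\in\{0,k_\nu+1\}$, and $c_g$ has polynomial growth and is supported on a lattice.
\end{lemma}

\begin{proof}
Write the left side as $\sum\binom Mn\phi_nX^{M-n}Y^n$. It is periodic in $z$ under a lattice in $K$. Let $H,E_\pm$ and $\bar H,\bar E_\pm$ be the standard bases of the two factors of $\mathfrak{sl}_2(\C)\otimes_\R\C$. Then $D_{id}=H^2/2-H+2E_+E_-$, and similarly for $D_c$. Put $\theta=y\partial_y$. At our matrices $H$ acts on $\F$ as $2\theta+k$, and $E_+$ acts as $y\partial_z$. Equivariance under $\SU_2$ says that $E_--\bar E_+$, $E_+-\bar E_-$ and $H-\bar H$ act on $\F$ as $X\partial_Y$, $Y\partial_X$ and $X\partial_X-Y\partial_Y$. Hence
\begin{align*}
[\theta(\theta+k+1)+|y|^2\partial_z\partial_{\bar z}]\phi_n&=-(M-n)\,y\partial_z\phi_{n+1},\\
[\bar\theta(\bar\theta+\ell+1)+|y|^2\partial_z\partial_{\bar z}]\phi_n&=n\,\bar y\partial_{\bar z}\phi_{n-1},\\
(\theta-\bar\theta)\phi_n&=(\ell+1-n)\phi_n.
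\end{align*}
The solutions independent of $z$ give the first sum in \eqref{fourier}.

For the mode $\ee(\alpha z)$, rescale so that $\alpha=1$. For $n=0$ the last two equations reduce to Bessel's equation, whose solutions of moderate growth form a line. The first equation then determines the other $\phi_n$. So it suffices to check that $w_n(y)\ee(z)$ is a solution. The third equation is clear, and \eqref{W} gives $\partial_yw_n=-2\pi iw_{n+1}$ and $\partial_{\bar y}w_n=2\pi iw_{n-1}$. These relations reduce each of the first two equations to $\theta\bar\theta w_n=4\pi^2|y|^2w_n$, which they also imply. Finally, moderate growth at $y=1/\alpha$ bounds $c_g(\alpha)$.
\end{proof}

The Fourier coefficients of $\F$ are defined by $c_{g_j}(\alpha)=N(I_j)^{-1}c(\alpha\delta I_j)$. As usual, $c(\ga)=0$ unless $\ga$ is integral, and $c(\gp\ga)=\lambda_\gp c(\ga)$ for integral $\ga$ and $\gp|p$. For critical $\psi$ put
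\[
L(\F,\psi,s)=\sum_{\ga}\frac{c(\ga)\psi(\ga)}{N(\ga)^{s}},\qquad\Lambda(\F,\psi)=\frac{q!\,r!}{(2\pi i)^{q+r+2}}L(\F,\psi,1).
\]
The analytic continuation is part of Proposition \ref{unfold}. In \cite{Hid,Pal} the function $W$ is written with $y/(i|y|)$ in place of $iy/|y|$. This amounts to changing the sign of every second basis vector of $V_M$, which affects neither $c(\cdot)$ nor the next definition.

Left invariance under $\GL_2(K)$ and the density of $K$ in $\A_K^f$ give
\begin{equation}\label{borel}
A_{a_1,a_2}\big(\sm\alpha x01g\big)=|\alpha|^{-2}\alpha^{a_1}\bar\alpha^{a_2}A_{a_1,a_2}(g)\qquad(\alpha\in K^\times,\ x\in\A_K^f).
\end{equation}
Let $F^j(\xi)=\F(g_j\xi)$ for $\xi\in\GL_2(\C)$. For $\gamma\in\GL_2(K)$, the expansion of $F^j$ at the cusp $\gamma\infty$ is \eqref{fourier} with $g=\gamma^{-1}g_j\in\GL_2(\A_K^f)$. Put
\[
\Gamma_0^j(\ga)=\SL_2(K)\cap g_jK_0(\ga)g_j^{-1},\qquad C_j=\Gamma_0^j(\gm)\infty\cup\Gamma_0^j(\gm)0.
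\]

\begin{definition}[{\cite[\S2.3]{Pal}}]
The function $F^j$ \emph{vanishes} at $\gamma\infty$ if all four $A_{a_1,a_2}$ are zero at $\gamma^{-1}g_j$. It \emph{quasi-vanishes} there if $A_{0,0}$ and $A_{k+1,\ell+1}$ are zero, so that the constant term involves only $X^M$ and $Y^M$. The form $\F$ is \emph{$C$-cuspidal} if each $F^j$ quasi-vanishes on $C_j$.
\end{definition}

By \eqref{borel} these conditions depend only on the cusp and not on $\gamma$.

\begin{lemma}\label{constant}
Suppose that the component of $g$ at $p$ lies in $K_0(\gn)$. Then $A_{a_1,a_2}(g)=0$ for $(a_1,a_2)\neq(0,0)$. If some $\lambda_\gp$ is not a root of unity, then also $A_{0,0}(g)=0$.
\end{lemma}

\begin{proof}
We may assume that $g_p=1$. Write $A=A_{a_1,a_2}$, and let $\eta$ generate $\gp^m$ for some $\gp|p$ and $m>0$. The $x\in\prod_{\gq\neq\gp}\roi_\gq^\times$ for which right translation by $g^{-1}[x]g$ fixes $\F$ form a subgroup of finite index. So, after replacing $\eta$ by a power, $A(g[\eta]_\gp)=A([\eta]g)$. Now take constant terms in $U_\gp^m\F=\lambda_\eta\F$ and apply \eqref{borel}:
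\[
\lambda_\eta A(g)=\sum_{x\in\roi_\gp/\eta}A\big(g\sm\eta x01_\gp\big)=|\eta|^2A([\eta]g)=\eta^{a_1}\bar\eta^{a_2}A(g).
\]
Suppose $A(g)\neq0$, so that $\lambda_\eta=\eta^{a_1}\bar\eta^{a_2}$. If $a_\nu=k_\nu+1$, this contradicts \eqref{slope} for the prime to which $\nu$ belongs. If $a_1=a_2=0$, it says that $\lambda_\gp^m=1$.
\end{proof}

From now until Theorem \ref{main} we assume that $\F$ is $C$-cuspidal. For $\beta\in\roi_K$ dividing $p^\infty$, let $S_j(\beta)\subset I_j\smallsetminus\{0\}$ be a set of representatives of $(\roi_K/\beta)^\times$.

\begin{corollary}\label{cusps}
Let $b\in S_j(\beta)$. Then $F^j$ quasi-vanishes at $\infty$ and at $-b/\beta$. If $p|\beta$, it vanishes at both cusps.
\end{corollary}

\begin{proof}
The integral ideals $(\beta)$ and $b\gm I_j^{-1}$ are coprime. Hence $\Gamma_0^j(\gm)$ contains a matrix $\sm{*}{-b}{*}{\beta}$, and $-b/\beta\in C_j$. If $p|\beta$, apply Lemma \ref{constant} to $\gamma^{-1}g_j$ with $\gamma=1$ and with $\gamma=\sm10{-\beta/b}1$.
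\end{proof}

\section{Periods of Bianchi modular forms}\label{S3}

We attach closed $1$-forms to $\F$, bound their periods, and relate the periods to $L$-values.

\subsection{The differential form}

Let $V$ be the space of complex polynomials $P(x_1,x_2)$ of bidegree at most $(k,\ell)$. Setting $v_\nu=\binom{x_\nu}1$, we also regard $P$ as a polynomial $P(v_1,v_2)$ that is homogeneous of bidegree $(k,\ell)$. For $\xi\in\GL_2(\C)$ put $(P|\xi)(v_1,v_2)=P(\xi v_1,\bar\xi v_2)$.

Normalize the $\SL_2$-invariant pairing on $V_M$ by $\langle(X+uY)^M,Q\rangle=Q(-u,1)$. Put $v'=\binom Y{-X}$, and let $\Xi=\xi^{-1}d\xi$, with conjugate transpose $\Xi^*$. For $g\in\GL_2(\A_K^f)$ define a $1$-form on $\GL_2(\C)$ by
\[
\omega_g(P)=\big\langle\F(g\xi),\ P(\xi v,\bar\xi v')\cdot{}^tv'(\Xi+\Xi^*)v\big\rangle .
\]
It is invariant under $\C^\times$, and under right translation by $u\in\SU_2$ because $(uv)'=\bar uv'$. It vanishes along the cosets of $\C^\times\SU_2$ because ${}^tv'v=0$. So it descends to $\mathcal H_3=\GL_2(\C)/\C^\times\SU_2$. Since $\Xi$ is left invariant,
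\begin{equation}\label{equiv}
\gamma^*\omega_g(P)=\omega_{\gamma^{-1}g}(P|\gamma)\qquad(\gamma\in\GL_2(K)).
\end{equation}
We write $\omega_j=\omega_{g_j}$, and $\int_a^\infty$ for integration along the geodesic from $a\in K$ to $\infty$.

Use the coordinates $(z,t)\in\C\times\R_{>0}$ on $\mathcal H_3$ given by $\xi=\sm tz01$. Then
\begin{equation}\label{coords}
{}^tv'(\Xi+\Xi^*)v=t^{-1}(Y^2dz+2XY\,dt-X^2d\bar z).
\end{equation}
If $F^j$ vanishes at $\gamma\infty$, then by \eqref{fourier} and \eqref{equiv} all coefficients of $\gamma^*\omega_j(P)$ decay exponentially as $t\to\infty$, locally uniformly in $z$. If $F^j$ only quasi-vanishes there, the coefficient of $dt$ still decays exponentially, since $X^M$ and $Y^M$ pair to zero with multiples of $XY$. The matrix $\sm a{-1}10$ sends $(0,t)$ to $(a,1/t)$. Hence $\int_a^\infty t^{2s}\omega_j(P)$ is entire in $s$ whenever $F^j$ quasi-vanishes at $a$ and at $\infty$.

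\begin{lemma}\label{mode}
Let $\omega^\alpha(P)$ be the form obtained by putting $t^2W(\alpha t)\ee(\alpha z)$ in place of $\F(g\xi)$. It is closed, and for $\mathrm{Re}(s)>-1$
\[
\int_a^\infty t^{2s}\omega^\alpha\big((x_1-a)^q(x_2-\bar a)^r\big)=\frac{\Gamma(q+1+s)\Gamma(r+1+s)\,\ee(\alpha a)}{2(-2\pi i\alpha)^{q+1}(-2\pi i\bar\alpha)^{r+1}|2\pi\alpha|^{2s}} .
\]
\end{lemma}

\begin{proof}
Put $x_1=z-tu$, $x_2=\bar z+t/u$ and $\vartheta=t(u^{-1}dz-2dt-u\,d\bar z)$. By \eqref{W}, $W$ is an integral of multiples of $(X+uY)^M$. At $v=\binom{-u}1$ we have $P(\xi v,\bar\xi v')=u^\ell P(x_1,x_2)$. With \eqref{coords} this gives
\[
\omega^\alpha(P)=\frac12\int_{R_\alpha}P(x_1,x_2)\,e^{2\pi i(\alpha x_1+\bar\alpha x_2)}\,\vartheta\,\frac{du}u .
\]
On $\mathcal H_3\times R_\alpha$, the part of $dx_1\wedge dx_2$ that involves $du$ is $\frac{du}u\wedge\vartheta$. So $2\omega^\alpha(P)$ is the integral along $R_\alpha$ of the pullback of
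\[
P(x_1,x_2)\,e^{2\pi i(\alpha x_1+\bar\alpha x_2)}\,dx_1\wedge dx_2 .
\]
This is a holomorphic $2$-form on $\C^2$, hence closed. Its pullback decays exponentially at both ends of $R_\alpha$, so $\omega^\alpha(P)$ is closed too.

On the line $z=a$, substitute $s_1=2\pi i\alpha tu$ and $s_2=-2\pi i\bar\alpha t/u$. These range independently over $\R_{>0}$, with $s_1s_2=|2\pi\alpha|^2t^2$, and the measure $2t\,dt\,du/u$ becomes $|2\pi\alpha|^{-2}ds_1ds_2$. The integral splits into the two Gamma integrals stated.
\end{proof}

\subsection{Bounded periods}

A subgroup of $\SL_2(K)$ commensurable with $\SL_2(\roi_K)$ is finitely generated and has finitely many orbits on $\mathbb P^1(K)$ \cite[Ch.~7]{EGM}.

\begin{proposition}\label{bounded}
There are a finite extension $L/\Q_p$ and a constant $B$ with the following property. For all $j$, all $\beta$ with $p\,|\,\beta\,|\,p^\infty$, all $b\in S_j(\beta)$ and all monomials $x_1^qx_2^r\in V$, the period $\int_{-b/\beta}^\infty\omega_j(x_1^qx_2^r)$ lies in $L$ and has $p$-adic absolute value at most $B$.
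\end{proposition}

\begin{proof}
Fix $j$. By Corollary \ref{cusps}, $F^j$ vanishes at $\infty$, so $\omega_j=\sum_\alpha c_{g_j}(\alpha)\omega^\alpha$. This series converges locally uniformly with its derivatives. By Lemma \ref{mode}, $\omega_j$ therefore has a primitive $\Phi:\mathcal H_3\to V^*$.

Let $Z$ be the set of cusps $a$ such that $\Phi$ has one and the same limit $\Phi(a)$ along all geodesics ending at $a$. The decay noted after \eqref{coords} shows that $Z$ contains every cusp at which $F^j$ vanishes. In particular it contains $\infty$ and each $-b/\beta$. So it suffices to bound $\Phi(Z)$.

Let $\Gamma\subset\Gamma_0^j(\gn)$ be the subgroup with lower right entry $\equiv1\bmod\gn$. For $\gamma\in\Gamma$, equation \eqref{equiv} reads $\gamma^*\omega_j(P)=\omega_j(P|\gamma)$. Hence there is a constant $\Phi_\gamma\in V^*$ with
\begin{equation}\label{cocycle}
\Phi(\gamma x)(P)=\Phi(x)(P|\gamma)+\Phi_\gamma(P)
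\end{equation}
for $x\in\mathcal H_3$. It follows that $Z$ is $\Gamma$-stable and that \eqref{cocycle} holds for $x\in Z$.

Let $\mathcal M\subset V^*$ be the group of functionals whose values on monomials lie in $L$ and have $p$-adic absolute value at most $B$. Choose $L\supset K$ and $B$ so that $\mathcal M$ contains $\Phi_\gamma$ for $\gamma$ in a finite symmetric generating set of $\Gamma$, and $\Phi(a)$ for $a$ in a finite set of representatives of $\Gamma\backslash Z$. The entries of elements of $\Gamma$ are integral at all $\gp|p$, so $\mathcal M$ is stable under composition with $P\mapsto P|\gamma$. Induction on word length in \eqref{cocycle} gives $\Phi(Z)\subset\mathcal M$.
\end{proof}

\begin{remark}
Quasi-vanishing alone would not suffice in this proof. The constant terms in $X^M$ and $Y^M$ contribute multiples of $dz$ and $d\bar z$ that do not decay, so the limit of $\Phi$ would depend on the geodesic. This is why Lemma \ref{constant} is needed.
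\end{remark}

\subsection{Periods and \texorpdfstring{$L$}{L}-values}

The next formula holds for every multiple $\beta|p^\infty$ of the conductor. This freedom replaces the distribution relation.

\begin{proposition}\label{unfold}
Let $\psi$ be critical, of conductor $\gf$ and infinity type $(q,r)$. Then $L(\F,\psi,s)$ is entire. For $\beta\in\roi_K$ with $\gf\,|\,\beta\,|\,p^\infty$ we have
\begin{multline*}
\frac1{\lambda_\beta}\sum_{j=1}^h\sum_{b\in S_j(\beta)}\psi(t_j)\psi_\beta(b)\int_{-b/\beta}^\infty\omega_j\big((b+\beta x_1)^q(\bar b+\bar\beta x_2)^r\big)\\
=\Bigg[\prod_{\gp|\beta,\ \gp\nmid\gf}\Big(1-\frac1{\lambda_\gp\psi(\gp)}\Big)\Bigg]\frac{D_Kw_K\tau(\psi)}{(-1)^{q+r}2\lambda_\gf}\,\Lambda(\F,\psi).
\end{multline*}
\end{proposition}

\begin{proof}
Insert the factor $\big(4\pi^2t^2/(D_KN(I_j))\big)^s$ in the integrals, and call the resulting left side $J(s)$. It is entire by Corollary \ref{cusps}. Put
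\[
J_\infty(s)=\frac{D_K\Gamma(q+1+s)\Gamma(r+1+s)}{2(-2\pi i)^{q+r+2}} .
\]
For $\mathrm{Re}(s)$ large we integrate term by term with Lemma \ref{mode}. Writing $\ga=\alpha\delta I_j$, we get
\[
J(s)=\frac{J_\infty(s)}{\lambda_\beta}\sum_{j,\alpha}\frac{c(\ga)}{N(\ga)^{1+s}}\,\psi(t_j)\psi_\infty(\beta/\alpha)\sum_{b}\psi_\beta(b)\,\ee(-\alpha b/\beta).
\]
Each integral ideal $\ga$ occurs $w_K$ times. Let $\ga'$ be its part prime to $\beta$. Both $\psi$ and $\ee\prod\ee_\gq$ are trivial on global elements, and $\alpha\delta b\in\roi_K$. Hence
\[
\psi(t_j)\psi_\infty(\beta/\alpha)=\psi_\infty(\delta)\psi(\ga')\psi_\beta(\alpha\delta/\beta),\qquad\ee(-\alpha b/\beta)=\prod_{\gp|\beta}\ee_\gp(\alpha b/\beta).
\]
By the Chinese remainder theorem,
\[
\sum_b\psi_\beta(\alpha\delta b/\beta)\prod_{\gp|\beta}\ee_\gp(\alpha b/\beta)=|\beta|^2\prod_{\gp|\beta}G_\gp(\ord_\gp\ga-\ord_\gp\beta),
\]
where $G_\gp(m)=\int_{\roi_\gp^\times}\psi_\gp(\varpi_\gp^mx)\ee_\gp(\varpi_\gp^mx/\delta)\,dx$ and $\roi_\gp$ has volume $1$. Put $T_\gp=\lambda_\gp N(\gp)^{-1-s}$. Since $c(\gp\ga)=\lambda_\gp c(\ga)$, we obtain
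\[
J(s)=\frac{J_\infty(s)w_K\psi_\infty(\delta)}{|\beta|^{2s}}\sum_{(\ga',\beta)=1}\frac{c(\ga')\psi(\ga')}{N(\ga')^{1+s}}\ \prod_{\gp|\beta}\ \sum_{m\geqslant-\ord_\gp\beta}G_\gp(m)T_\gp^m .
\]

We evaluate the local sums, noting that $x\mapsto\ee_\gp(x/\delta)$ has conductor $\roi_\gp$. If $f=\ord_\gp\gf>0$, then $G_\gp(m)=0$ for $m\neq-f$, and the sum is $\tau_\gp(\psi)\lambda_\gp^{-f}N(\gp)^{fs}$. If $\gp\nmid\gf$, then $\psi(\gp)^{-m}G_\gp(m)$ equals $1-N(\gp)^{-1}$ for $m\geqslant0$, equals $-N(\gp)^{-1}$ for $m=-1$, and is zero for $m<-1$. The sum is then
\[
\Big(1-\frac{N(\gp)^s}{\lambda_\gp\psi(\gp)}\Big)\frac1{1-\psi(\gp)T_\gp},
\]
whose second factor is the Euler factor of $L(\F,\psi,1+s)$ at $\gp$. Therefore
\begin{equation}\label{Js}
J(s)=J_\infty(s)\frac{w_K\tau(\psi)N(\gf)^s}{\lambda_\gf|\beta|^{2s}}\prod_{\gp|\beta,\ \gp\nmid\gf}\Big(1-\frac{N(\gp)^s}{\lambda_\gp\psi(\gp)}\Big)\cdot L(\F,\psi,1+s).
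\end{equation}
If $\beta$ generates $\gf^h$ the product is empty, so $L(\F,\psi,s)$ is entire. For general $\beta$, put $s=0$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions of small slope forms}\label{S4}

We prove an extension result for admissible functionals and combine it with Propositions \ref{bounded} and \ref{unfold}.

\subsection{Locally analytic functions}

In this section $\beta$ ranges over the elements of $\roi_K$ with $p^2\,|\,\beta\,|\,p^\infty$. Since $|\beta|>2$, no unit other than $1$ is congruent to $1$ modulo $\beta$. So $1+\beta\roi_{K,p}$ embeds in $\Cl_K(p^\infty)$, with quotient the ray class group $\Cl_K(\beta)$.

Let $\cA_\beta$ be the space of functions $\phi:\Cl_K(p^\infty)\to\C_p$ such that for every $y$
\[
\phi(y(1+\beta x))=\phi_{y,\beta}(\sigma_1(x),\sigma_2(x))\qquad(x\in\roi_{K,p}),
\]
with $\phi_{y,\beta}$ in the Tate algebra $\C_p\langle x_1,x_2\rangle$. This series is unique, because $(\sigma_1,\sigma_2)$ carries a $\Z_p$-basis of $\roi_{K,p}$ to a basis of $\C_p^2$. Moving $y$ within its coset changes the series by an integral affine substitution in each variable, with unit leading coefficient. This preserves its Gauss norm and its degree in each variable.

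Let $\|\phi\|_\beta$ be the largest of these Gauss norms. For $\eta|p^\infty$ we have
\begin{equation}\label{shrink}
\phi_{y,\beta\eta}(x_1,x_2)=\phi_{y,\beta}(\sigma_1(\eta)x_1,\sigma_2(\eta)x_2),
\end{equation}
so $\cA_\beta\subset\cA_{\beta\eta}$ and $\|\phi\|_{\beta\eta}\leqslant\|\phi\|_\beta$. The union $\cA$ of the $\cA_\beta$ is the space of locally analytic functions. A \emph{locally analytic distribution} is a functional on $\cA$ that is bounded on each $\cA_\beta$. Let $\cP_\beta\subset\cA_\beta$ consist of the functions whose series have bidegree at most $(k,\ell)$, and let $\cP=\bigcup\cP_\beta$.

\begin{lemma}\label{basis}
The avatars of the critical characters of conductor dividing $\beta$ form a basis of $\cP_\beta$.
\end{lemma}

\begin{proof}
The series of such an avatar at $y$ is $\psi_\pfin(y)(1+\beta x_1)^q(1+\bar\beta x_2)^r$, so the avatar lies in $\cP_\beta$. As $1$ is the only unit congruent to $1$ modulo $\beta$, each infinity type occurs for exactly $|\Cl_K(\beta)|$ characters. The avatars are distinct characters, so they are linearly independent. Their number is $(k+1)(\ell+1)|\Cl_K(\beta)|=\dim\cP_\beta$.
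\end{proof}

\subsection{Admissible functionals}

\begin{definition}
Put $h_\gp=v_p(\lambda_\gp)$. A functional $\mu$ on a subspace of $\cA$ is \emph{$(h_\gp)_{\gp|p}$-admissible}, or simply \emph{admissible}, if there is a constant $B$ such that
\begin{equation}\label{adm}
|\mu(\phi)|_p\leqslant B\,|\lambda_\beta|_p^{-1}\|\phi\|_\beta
\end{equation}
for all $\beta$ and all $\phi\in\cA_\beta$ in its domain. Here $|\lambda_\beta|_p^{-1}=\prod_{\gp|p}p^{h_\gp\ord_\gp\beta}$.
\end{definition}

\begin{remark}\label{radii}
In the notation of \cite[\S4.3]{Pal}, $\cA_\beta$ corresponds to the radii $r=|\sigma_1(\beta)|_p$ and $s=|\sigma_2(\beta)|_p$. Since each $\gp^h$ is principal, using only these radii changes only the constant. Thus \eqref{adm} says that $\|\mu\|_{r,s}=O(r^{-h_\gp}s^{-h_\gpb})$ if $p$ splits and $1$ belongs to $\gp$, and that $\|\mu\|_{r,r}=O(r^{-e_\gp h_\gp})$ if $p$ does not split.

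For split and inert $p$ these are the estimates proved in \cite[\S4.3]{Pal}, and we read the definition given there in this sense. The ramified case is not written out there. In that case the argument for inert $p$ gives the slope of $U_p=U_\gp^2$ as the exponent of the radius, which agrees with ours.
\end{remark}

\begin{proposition}\label{extend}
An admissible functional on $\cP$ has a unique admissible extension to $\cA$.
\end{proposition}

\begin{proof}
For a set $\Sigma$ of primes above $p$, let $\cA^\Sigma\subset\cA$ consist of the functions whose series have degree at most $k_\nu$ in $x_\nu$ whenever $\nu$ belongs to a prime in $\Sigma$. The extreme cases are $\cP$ and $\cA$. So it suffices to extend an admissible $\mu$ uniquely from $\cA^{\Sigma\cup\{\gp\}}$ to $\cA^\Sigma$.

Let $\eta$ generate $\gp^h$. Let $\rho<1$ be the maximum of $|\sigma_\nu(\eta)|_p^{k_\nu+1}$ over the $\nu$ that belong to $\gp$. Then $\rho<|\lambda_\eta|_p$ by \eqref{slope}. Call a sequence $\phi_m\in\cA^{\Sigma\cup\{\gp\}}$ an \emph{approximation} of $\phi\in\cA^\Sigma$ if, for some $\beta$,
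\[
\phi-\phi_m\in\cA_{\beta\eta^m}\qquad\text{and}\qquad\|\phi-\phi_m\|_{\beta\eta^m}=O(\rho^m).
\]

Every $\phi\in\cA^\Sigma\cap\cA_\beta$ has an approximation. To construct $\phi_m$, choose a point $y$ in each coset of $1+\beta\eta^m\roi_{K,p}$. From $\phi_{y,\beta\eta^m}$, delete every monomial that has degree greater than $k_\nu$ in $x_\nu$ for some $\nu$ belonging to $\gp$. By \eqref{shrink}, $\|\phi-\phi_m\|_{\beta\eta^m}\leqslant\rho^m\|\phi\|_\beta$. Now \eqref{adm} gives
\[
|\mu(\phi_0)|_p\leqslant\frac{B\|\phi\|_\beta}{|\lambda_\beta|_p},\qquad
|\mu(\phi_{m+1}-\phi_m)|_p\leqslant\frac{B\|\phi\|_\beta}{|\lambda_{\beta\eta}|_p}\Big(\frac\rho{|\lambda_\eta|_p}\Big)^m .
\]
So $\tilde\mu(\phi)=\lim\mu(\phi_m)$ exists and satisfies \eqref{adm} with constant $B\max(1,|\lambda_\eta|_p^{-1})$.

Let $(\phi_m')$ be any approximation of $\phi$, with parameter $\beta'$. Then $\|\phi_m-\phi_m'\|_{\beta\beta'\eta^m}=O(\rho^m)$, so $\mu(\phi_m-\phi_m')\to0$. Thus every approximation computes $\tilde\mu(\phi)$. It follows that $\tilde\mu$ is well defined and linear, and that it extends $\mu$. Finally, any admissible extension sends $\phi-\phi_m$ to a null sequence, so it equals $\tilde\mu$.
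\end{proof}

\subsection{Construction of the distribution}

\begin{theorem}\label{main}
Let $\F$ be a $C$-cuspidal Bianchi modular form of weight $(k,\ell)$ and level $K_0(\gn)$. Suppose that it is an eigenvector of small slope for the operators $U_\gp$, $\gp|p$. Then there is a unique admissible locally analytic distribution $L_p^\iota(\F,-)$ on $\Cl_K(p^\infty)$ that satisfies \eqref{interp} for every critical $\psi$. It is defined over a finite extension of $\Q_p$.
\end{theorem}

\begin{proof}
By Lemma \ref{basis}, there is exactly one functional $\mu$ on $\cP$ whose value at each critical avatar is the right side of \eqref{interp}. By Proposition \ref{extend}, existence and uniqueness follow once we show that $\mu$ is admissible.

Let $\phi\in\cP_\beta$ and $b\in S_j(\beta)$. For $x\in\roi_{K,p}$, regard $b+\beta x\in\roi_{K,p}^\times$ as an idele supported at $p$, and write
\[
\phi(t_j(b+\beta x))=P_{j,b}(\sigma_1(x),\sigma_2(x)).
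\]
Since $b$ is a unit at $p$, the polynomial $P_{j,b}$ has bidegree at most $(k,\ell)$ and Gauss norm at most $\|\phi\|_\beta$. Extend the periods $\C_p$-linearly. We claim that
\begin{equation}\label{MTT}
\mu(\phi)=\frac{(-1)^\ell}{\lambda_\beta}\sum_{j=1}^h\sum_{b\in S_j(\beta)}\int_{-b/\beta}^\infty\omega_j(P_{j,b}).
\end{equation}
Both sides are linear in $\phi$, so by Lemma \ref{basis} we may take $\phi=\psi_\pfin$ with $\gf|\beta$. Then $P_{j,b}=\psi(t_j)\psi_\beta(b)(b+\beta x_1)^q(\bar b+\bar\beta x_2)^r$, and \eqref{MTT} is Proposition \ref{unfold}.

Applying Proposition \ref{bounded} to \eqref{MTT} gives $|\mu(\phi)|_p\leqslant B|\lambda_\beta|_p^{-1}\|\phi\|_\beta$, so $\mu$ is admissible. It also shows that $\mu(\phi)\in L$ when the series of $\phi$ have coefficients in $L$. This property survives the truncations and limits in Proposition \ref{extend}.
\end{proof}

\begin{remark}\label{drop}
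The hypothesis of $C$-cuspidality entered only through Corollary \ref{cusps}. If some $\lambda_\gp$ is not a root of unity, Lemma \ref{constant} alone gives that corollary for $p|\beta$. For such $\beta$ the function $J(s)$ is then entire and satisfies \eqref{Js}. So the theorem holds for every such small slope eigenform, $C$-cuspidal or not. If $L(\F,\psi,s)$ has a pole at $s=1$, the right side of \eqref{interp} is to be read as $(-1)^\ell J(0)$.
\end{remark}

\begin{remark}\label{sign}
The theorem becomes false if $\ee(-a/\delta)$ is replaced by $\ee(a/\delta)$ in \eqref{gauss} while \eqref{interp} is left unchanged. This replacement multiplies $\tau(\psi)$ by $\psi_\gf(-1)=(-1)^{q+r}$. If all $h_\gp$ are zero, an admissible distribution is a measure, so it is determined by the characters with $q=r=0$. The two versions together would then force the right side of \eqref{interp} to vanish whenever $q+r$ is odd.

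Now take $p=11$, and let $\F$ be the ordinary stabilization of the base change of Ramanujan's $\Delta$, which has weight $(10,10)$. Let $\psi$ have infinity type $(10,9)$ and be ramified at every $\gp|p$. Then $L(\F,\psi,1)$ is an absolutely convergent Euler product, so the right side of \eqref{interp} is not zero.
\end{remark}

\section{Application to non-cuspidal base change}\label{S5}

We finish by comparing Theorem \ref{main} with Katz's measure, following \cite[\S5]{Pal}. Suppose that $p=\gp\gpb$ splits, with $1$ belonging to $\gp$. Let $\varphi$ be a Hecke character of infinity type $(-k-1,0)$ and conductor prime to $p$. A superscript $c$ denotes composition with complex conjugation.

Let $\Theta$ be the ordinary $p$-stabilization of the base change to $K$ of the theta series of $\varphi$. It has weight $(k,k)$, and $\lambda_\gp=\lambda_\gpb=\varphi(\gpb)$. The base change has Satake parameters $\varphi(\gq)$ and $\varphi^c(\gq)$, and $L(\varphi\psi,s)=L(\varphi^c\psi^c,s)$. Hence
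\begin{equation}\label{artin}
L(\Theta,\psi,s)=\prod_{\gq|p}\big(1-\varphi(\gp)\psi(\gq)p^{-s}\big)\cdot L(\varphi^c\psi,s)L(\varphi^c\psi^c,s),
\end{equation}
which is entire for critical $\psi$. The number $\varphi(\gpb)$ is a $p$-adic unit of complex absolute value $p^{(k+1)/2}$, so Remark \ref{drop} yields a measure $L_p^\iota(\Theta,-)$. Let $\Omega_\infty$ and $\Omega_p$ be the complex and $p$-adic CM periods of $K$. Dividing our measure by $\iota((\Omega_\infty/\pi)^{2k+2})$ gives the measure of \cite[Thm 1.2]{Pal}.

We use the theorem of Katz \cite{Kat} and Hida--Tilouine \cite{HT} for a single infinity type, with $\delta$ as generator of the different. For $\mathfrak g$ prime to $p$, it provides a measure $L_p$ on $\Cl_K(\mathfrak gp^\infty)$ and a constant $A\in\overline\Q^\times$ such that
\begin{equation}\label{katz}
\frac{L_p(\chi_\pfin)}{\Omega_p^{k+1}}=A\,\frac{\tau_\gp(\chi)}{p^m}\big(1-\chi(\gpb)\big)\Big(1-\frac{\chi^{-1}(\gp)}p\Big)\frac{\pi^kL(\chi,0)}{\Omega_\infty^{k+1}}\in\overline\Q
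\end{equation}
for all $\chi$ of infinity type $(1,-k)$ and conductor $\mathfrak g\gp^m\gpb^n$. We take $\mathfrak g$ to be the conductor of $\varphi^*=\varphi^c|\cdot|_{\A_K}$.

\begin{corollary}
Put $\Omega=(-1)^{k+1}D_Kw_K(8A^2)^{-1}(\Omega_\infty/\pi)^{2k+2}$. Let $\epsilon$ be the idele that equals $-1$ at $\gpb$ and $1$ elsewhere. For every continuous character $\kappa:\Cl_K(p^\infty)\to\C_p^\times$,
\[
\frac{L_p^\iota(\Theta,\kappa)}{\iota(\Omega)}=\kappa(\epsilon)\,\frac{L_p(\varphi^*_\pfin\kappa)\,L_p(\varphi^*_\pfin\kappa^c)}{\Omega_p^{2k+2}} .
\]
\end{corollary}

\begin{proof}
Both sides are integrals of $\kappa$ against measures, so we may take $\kappa=\psi$ of finite order and conductor $\gp^m\gpb^n$. Apply \eqref{katz} to $\varphi^*\psi$ and $\varphi^*\psi^c$. Since $\bar\delta=-\delta$,
\[
\frac{\tau_\gp(\varphi^*\psi)}{p^m}=\frac{\tau_\gp(\psi)}{\varphi(\gpb)^m},\qquad\frac{\tau_\gp(\varphi^*\psi^c)}{p^n}=\psi(\epsilon)\frac{\tau_\gpb(\psi)}{\varphi(\gpb)^n}.
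\]
The product of these is $\psi(\epsilon)\tau(\psi)/\lambda_\gf$. By \eqref{artin}, the two factors $(1-\chi(\gpb))L(\chi,0)$ multiply to $L(\Theta,\psi,1)$. The two factors $1-\chi^{-1}(\gp)/p$ multiply to the bracket in \eqref{interp}. The remaining constants agree by the choice of $\Omega$.
\end{proof}

\begin{remark}
The formula in \cite[Thm 1.3]{Pal} also involves the quadratic character of $K/\Q$ composed with the norm, which is the trivial Hecke character. It does not display the sign $\kappa(\epsilon)$, which comes from $\bar\delta=-\delta$ and is constant on each component of the space of characters.
\end{remark}

\end{document}
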